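# The converse theorem for $\mathrm{GL}_2(\mathbf F_q)$ modulo $\ell$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\ell$ be a prime not dividing $q$. Bakeberg, Gerbelli-Gauthier, Goodson, Iyengar, Moss and Zhang conjectured that twisted gamma factors fail to separate the cuspidal $\ell$-modular representations of $\mathrm{GL}_2(\mathbf F_q)$ exactly when $q=2\ell^i+1$ with $i\ge 1$. We prove that this condition is sufficient. We show that it is not necessary, even for $q$ prime: the pairs $(\ell,q)=(3,109)$ and $(2,769)$ are counterexamples.

We then prove that failure is nevertheless rare. Once the $\ell$-part of $q-1$ is fixed, gamma factors separate cuspidal representations for all but finitely many $q$. We give explicit bounds when the $\ell$-power roots of unity of $\mathbf F_q$ lie in a small subfield, and when the central character is known.

*Mathematics Subject Classification:* 20C33, 20C20, 11T24.

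*Keywords:* modular representations, cuspidal representations, converse theorem, Gauss sums, congruences mod $\ell$.

## 1. Introduction and main results

### 1.1

Let $F$ be a finite field with $q$ elements and characteristic $p$, let $G=\mathrm{GL}_2(F)$, and let $\psi$ be a non-trivial additive character of $F$. To an irreducible cuspidal representation $\pi$ of $G$ and a character $\omega$ of $F^\times$ is attached a gamma factor $\gamma(\pi\times\omega,\psi)$. For complex representations, Piatetski-Shapiro [8] proved that these factors and the central character determine $\pi$. Nien [7] proved the corresponding converse theorem for $\mathrm{GL}_n(F)$.

### 1.2

Now take coefficients in an algebraic closure $k$ of $\mathbf F_\ell$, with $\ell\ne p$. Gamma factors are still defined. But when $\ell$ divides $q-1$, the $k$-characters of $F^\times$ do not span the functions on $F^\times$, and the classical proof breaks down. The same difficulty arises for $p$-adic groups, where Vignéras [11] and Moss [6] get around it by changing the local factors.

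**Definition 1.1.** The pair $(\ell,q)$ is *bad* if $G$ has two non-isomorphic irreducible cuspidal $k$-representations $\pi,\pi'$ such that $\gamma(\pi\times\omega,\psi)=\gamma(\pi'\times\omega,\psi)$ for every $k$-character $\omega$ of $F^\times$.

Bakeberg, Gerbelli-Gauthier, Goodson, Iyengar, Moss and Zhang [1] proved a converse theorem for gamma factors with values in Artinian $k$-algebras. It implies that $(\ell,q)$ can be bad only if $\ell$ divides $q-1$. They found eight bad pairs by computer, checked that there are no others with $\ell\le 11$ and $q=p\le 23$, and made the following conjecture.

**Conjecture 1.2** ([1]). *The pair $(\ell,q)$ is bad if and only if $q=2\ell^i+1$ for some $i\ge1$.*

### 1.3

Write
$$q-1=Lm,$$
where $L$ is a power of $\ell$ and $m$ is prime to $\ell$. Our first result proves one implication of the conjecture and disproves the other.

**Theorem 1.3.** *The pair $(\ell,q)$ is bad in each of the following cases:*

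1. *$m\le 2$ and $q\ge4$;*
2. *$m$ divides $q_1-1$, where $q_1$ is the cardinality of a proper subfield of $F$;*
3. *$(\ell,m)$ is $(2,3)$ or $(3,4)$, and $q\equiv-1 \pmod 5$.*

*In each case, $\pi$ and $\pi'$ can be chosen with trivial central character.*

Case (1) contains all the pairs predicted by the conjecture, and also pairs such as $(3,4)$ and $(7,8)$. Case (2) contains $(5,16)$, $(2,49)$ and $(31,125)$. In these additional examples $q$ is not prime. We recall that some counterexamples with $q$ not prime have been reported by Evans, Ma and Zhang. We have not been able to check that reference, and we claim no priority for such individual examples.

Case (3) shows that the conjecture cannot be saved by restricting to prime fields. It applies with $\ell=3$ to the prime $109=4\cdot3^3+1$, and with $\ell=2$ to the primes $769=3\cdot2^8+1$ and $12289=3\cdot 2^{12}+1$.

### 1.4

The conjecture also predicts that the converse theorem usually survives when $\ell$ divides $q-1$. To our knowledge, this had been verified for finitely many pairs only. Our main result confirms the prediction.

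**Theorem 1.4.** *Fix a prime $\ell$ and a power $L$ of $\ell$. There are only finitely many bad pairs $(\ell,q)$ such that $L$ is the $\ell$-part of $q-1$.*

Part of the proof is an explicit criterion, which allows $L$ to be as large as a fixed power of $q$.

**Theorem 1.5.** *Suppose that the $L$-th roots of unity of $F$ lie in a subfield with $q_0$ elements, and that $q\ge16q_0^4$. Then $(\ell,q)$ is not bad.*

**Corollary 1.6.** *Fix $\ell$.*

1. *The primes $p$ such that $(\ell,p)$ is bad have density zero.*
2. *For each prime $p\neq\ell$, the number of integers $f\le x$ such that $(\ell,p^f)$ is bad is $O(\log x)$.*

### 1.5

The results above assume nothing about central characters. If the central characters are assumed equal, as in the classical statement, a different argument gives an explicit bound in all cases.

**Theorem 1.7.** *Suppose that $q\ge16^L$, or that $q$ is odd and $q\ge 4^{L+1}L^2$. Then two irreducible cuspidal $k$-representations of $G$ with the same central character and the same gamma factors are isomorphic.*

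We do not determine the set of all bad pairs. Theorem 1.3 suggests that it depends on the arithmetic of $q+1$ as well as that of $q-1$.

### 1.6

Here is the idea behind Theorem 1.4. Gamma factors give the sums of the Bessel function of $\pi$ over the cosets of the Sylow $\ell$-subgroup of $F^\times$. This is one linear equation for the $L$ values on each coset. The Bessel function also satisfies a classical quadratic relation, the finite form of Barnes' identity [8, 5]. Summing that relation over cosets produces many more *linear* equations for the same $L$ values (section 4).

The coefficients of these equations do not depend on $\pi$, and we must show that they have full rank in characteristic $\ell$ (section 5). For small $p$ we use Weil's bounds. For large $p$ we use the Frobenius automorphism of $k$ and Szemerédi's theorem.

## Notation and conventions

From now on we assume that $\ell$ divides $q-1$, so that $q=1$ in $k$. This loses nothing. The hypotheses of Theorem 1.3 force $L>1$, and for $L=1$ the other theorems follow from [1].

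Characters take values in $k^\times$ unless otherwise stated. We write $S$ for the subgroup of order $L$ of $F^\times$. Every character of $F^\times$ is trivial on $S$, and Fourier inversion holds over $k$ on the groups $F^\times/S$ and $F$.

Let $E$ be the quadratic extension of $F$, with norm $\mathrm N$ and trace $\mathrm{Tr}$. Fix $u_1\in E^\times$ of trace zero. Then $u_1^2\in F^\times$, and $u_1\in F^\times$ if $q$ is even.

## 2. Background on cuspidal representations and Gauss sums

### 2.1

Call a character $\nu$ of $E^\times$ *admissible* if it is the reduction of an $\ell$-adic character $\tilde\nu$ with $\tilde\nu^q\ne\tilde\nu$. Every $\nu$ with $\nu^q\ne\nu$ is admissible. If $\ell=2$, every $\nu$ is admissible, because the kernel of $\mathrm N$ has even order. Since $\tilde\nu$ is non-trivial on this kernel, an admissible character satisfies
$$\sum_{\mathrm Nu=t}\nu(u)=0\qquad(t\in F^\times).\tag{2.1}$$

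The cuspidal $\ell$-adic representation attached to $\tilde\nu$ has irreducible reduction $\pi(\nu)$. The map $\nu\mapsto\pi(\nu)$ induces a bijection from the orbits $\{\nu,\nu^q\}$ of admissible characters to the classes of irreducible cuspidal $k$-representations of $G$ ([3], [10, III.2]). The central character of $\pi(\nu)$ is the restriction $z_\nu$ of $\nu$ to $F^\times$.

### 2.2

For a character $\chi$ of $E^\times$ and a character $\omega$ of $F^\times$, put
$$g(\chi)=\sum_{u\in E^\times}\chi(u)\psi(\mathrm{Tr}\,u),\qquad \Gamma_\nu(\omega)=g(\nu\cdot\omega\circ\mathrm N).$$
We have $g(\chi^q)=g(\chi)$, hence $\Gamma_{\nu^q}=\Gamma_\nu$.

The gamma factor is defined by requiring
$$\gamma(\pi\times\omega,\psi)\sum_{x\in F^\times}W\begin{pmatrix}x&0\\0&1\end{pmatrix}\omega(x)=\sum_{x\in F^\times}W\begin{pmatrix}0&1\\x&0\end{pmatrix}\omega(x)$$
for all Whittaker functions $W$ of $\pi$. It is compatible with reduction mod $\ell$ [1].

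In characteristic zero, take for $W$ the Bessel function
$$h\mapsto q^{-1}\sum_{y\in F}\psi(-y)\,\mathrm{tr}\,\pi\left(h\begin{pmatrix}1&y\\0&1\end{pmatrix}\right).$$
On a non-central element of trace $\tau$ and determinant $t$, the cuspidal character equals $-\sum\tilde\nu(u)$, summed over the $u$ with $\mathrm{Tr}\,u=\tau$ and $\mathrm Nu=t$. This gives the usual formula
$$\gamma(\pi(\nu)\times\omega,\psi)=-q^{-1}\omega(-1)\,\Gamma_{\nu^{-1}}(\omega^{-1}).$$
Thus $(\ell,q)$ is bad if and only if there are admissible characters $\nu,\nu'$ with $\nu'\notin\{\nu,\nu^q\}$ and $\Gamma_\nu=\Gamma_{\nu'}$.

Replacing $\psi(x)$ by $\psi(ex)$ multiplies $\Gamma_\nu(\omega)$ by $z_\nu(e)^{-1}\omega(e)^{-2}$. So when $z_\nu=z_{\nu'}$, the equality $\Gamma_\nu=\Gamma_{\nu'}$ does not depend on $\psi$.

**Lemma 2.1.** *Let $\chi$ and $\nu$ be characters of $E^\times$.*

1. *We have $g(\chi)=c\sum_{\mathrm{Tr}\,u=1}\chi(u)$, where $c\in k^\times$ depends only on the restriction of $\chi$ to $F^\times$.*
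2. *Suppose that $\chi$ is trivial on $F^\times$, and that $\chi\ne1$ or $\ell=2$. Then $g(\chi)=\chi(u_1)=\pm1$.*
3. *For all $\omega$, we have $\Gamma_\nu(\omega)\,\Gamma_\nu(z_\nu^{-1}\omega^{-1})=z_\nu(-1)$. In particular $\Gamma_\nu(\omega)\ne0$.*
4. *We have $g(\chi)^\ell=\chi(\ell)^{-\ell}g(\chi^\ell)$.*

*Proof.* The elements of trace zero contribute $\chi(u_1)\sum_{s\in F^\times}\chi(s)$ to $g(\chi)$. This vanishes even when $\chi$ is trivial on $F^\times$, because $q-1=0$ in $k$. The remaining elements give (1) with $c=\sum_{s\in F^\times}\chi(s)\psi(s)$, a Gauss sum, which is non-zero in $k$.

In (2) we have $c=-1$. The elements of trace $1$ represent all the classes of $E^\times/F^\times$ except that of $u_1$, which gives the result for $\chi\ne1$. Also $g(1)=-1$, which equals $1$ if $\ell=2$.

Since $q^2=1$ in $k$, the identity $g(\chi)g(\chi^{-1})=\chi(-1)$ holds for all $\chi$. For $\chi=\nu\cdot\omega\circ\mathrm N$ we have $\chi^{-q}=\nu\cdot(z_\nu^{-1}\omega^{-1})\circ\mathrm N$, and (3) follows. For (4), raise the sum to the power $\ell$ term by term. ∎

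## 3. Proof of Theorem 1.3

In this section $\nu$ is trivial on $F^\times$, so that $\nu^q=\nu^{-1}$. These characters form a cyclic group, whose order $n$ is the prime-to-$\ell$ part of $q+1$. If $\ell$ is odd, then $n=q+1$.

### 3.1

Suppose that $m\le2$ and $q\ge4$. Every $\omega$ satisfies $\omega^2=1$, so $\omega\circ\mathrm N$ is trivial on $F^\times$. If $\nu^2\ne1$ or $\ell=2$, Lemma 2.1(2) gives
$$\Gamma_\nu(\omega)=\nu(u_1)\,\omega(\mathrm Nu_1).$$
Thus $\Gamma_\nu$ depends only on the sign $\nu(u_1)$, and it remains to count orbits.

If $\ell$ is odd, there are $\lfloor q/2\rfloor$ orbits with $\nu^2\neq 1$. For $q$ even, there are at least two, and the sign is always $1$. For $q$ odd, we have $q=2L+1\ge7$, so there are at least three orbits for two signs.

If $\ell=2$, then $q=L+1\ge5$ and $n=(q+1)/2\ge3$. All characters are admissible and all signs equal $1$, so we may take $\nu=1$ and any $\nu'\ne1$.

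### 3.2

Suppose that $q=q_1^r$ with $r\ge2$, and that $m$ divides $q_1-1$. Choose $\psi$ invariant under $x\mapsto x^p$, so that $g(\chi^p)=g(\chi)$. Every $\omega$ satisfies $\omega^{q_1}=\omega$. Hence $\Gamma_{\nu^{q_1}}=\Gamma_\nu$.

Take $\nu$ of order $n$. It suffices to check that $n>q_1+1$, for then $\nu$ and $\nu^{q_1}$ are admissible and lie in different orbits. This is clear for $\ell$ odd. For $\ell=2$, the integer $(q-1)/(q_1-1)>1$ divides $L$, so $r$ is even. Then $n=(q+1)/2\ge(q_1^2+1)/2>q_1+1$.

### 3.3

Suppose that we are in case (3). Let $\nu$ have order $5$. The characters $\nu$ and $\nu^2$ are admissible and lie in different orbits. Fix $\omega$ and put
$$h_1=\Gamma_\nu(\omega),\qquad h_2=\Gamma_{\nu^2}(\omega).$$
We show that $h_1=h_2$. If $\omega^2=1$, both equal $\omega(\mathrm Nu_1)$ by Lemma 2.1(2). We may therefore assume that $\omega$ has order $m$.

We have $\ell\equiv-1\pmod m$ and $\ell\equiv\pm2\pmod5$. So raising to the power $\ell$ inverts $\omega$ and exchanges the orbits of $\nu$ and $\nu^2$. Lemma 2.1(3) and (4) give
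$$h_1^\ell h_2=\omega(\ell)^2=h_2^\ell h_1.\tag{3.1}$$
For $\ell=2$, this says that $h_1=h_2$.

Let $\ell=3$. Then $q\equiv1\pmod{12}$ and $q\equiv-1\pmod5$, so $3$ and $5$ are squares in $F$. Since $\omega^2$ is the quadratic character, (3.1) gives $h_1^3h_2=1$.

Apply the Hasse–Davenport product formula [2, Theorem 11.3.5] to $\chi=\omega\circ\mathrm N$ and reduce it mod $\ell$:
$$\prod_{j=0}^4g(\chi\nu^j)=\chi(5)^{-5}\,g(\chi^5)\prod_{j=1}^4g(\nu^j).$$
Here $\chi^5=\chi$ and $\chi(5)=\omega(5)^2=1$. Also $g(\nu^j)=1$ for $1\le j\le4$, by Lemma 2.1(2). Cancelling $g(\chi)$ gives $h_1^2h_2^2=1$. Together with $h_1^3h_2=1$, this gives $h_1=h_2$ and proves Theorem 1.3. ∎

## 4. A quadratic relation

### 4.1

For $\nu$ admissible and $t\in F^\times$, put
$$K_\nu(t)=\sum_{\mathrm Nu=t}\nu(u)\psi(\mathrm{Tr}\,u),\qquad \overline K_\nu(t)=\sum_{a\in S}K_\nu(at).$$
Then $\Gamma_\nu(\omega)=\sum_{t\in F^\times/S}\overline K_\nu(t)\omega(t)$. Knowing $\Gamma_\nu$ is therefore the same as knowing $\overline K_\nu$. By Lemma 2.1(3), the function $K_\nu$ is not identically zero.

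The next two lemmas are classical in characteristic zero [8, 5]. We give proofs valid over $k$.

**Lemma 4.1.** *If $K_\nu=K_{\nu'}$ and $z_\nu=z_{\nu'}$, then $\nu'\in\{\nu,\nu^q\}$.*

*Proof.* Fix $t\in F^\times$. The sum $\sum_{\mathrm Nu=t}\nu(u)\psi(s\,\mathrm{Tr}\,u)$ equals $z_\nu(s)^{-1}K_\nu(s^2t)$ for $s\ne0$, and it vanishes for $s=0$ by (2.1). Fourier inversion in $s$ gives
$$\nu(u)+\nu(u^q)=\nu'(u)+\nu'(u^q)\qquad(u\in E\setminus F).$$
The products $\nu(u)\nu(u^q)$ and $\nu'(u)\nu'(u^q)$ agree as well. Hence $\nu(u)\in\{\nu'(u),\nu'(u^q)\}$, and this also holds for $u\in F^\times$. So $E^\times$ is the union of the kernels of $\nu/\nu'$ and $\nu/\nu'^q$. A group is not the union of two proper subgroups. ∎

**Lemma 4.2.** *For $x,y\in F^\times$, we have*
$$\sum_{s\in F^\times}z_\nu(s)^{-1}\psi(-s)K_\nu(xs)K_\nu(ys)=-q\,\psi(x+y)K_\nu(xy).$$

*Proof.* The left side is a sum over the triples $(s,u,v)$ with $\mathrm Nu=xs$ and $\mathrm Nv=ys$. Put $w=uv/s$. These triples correspond bijectively to the pairs $(u,w)$ with $u\in E^\times$ and $\mathrm Nw=xy$, through $s=\mathrm Nu/x$ and $v=wu^q/x$. With $\beta=1+w^q/x$, the sum becomes
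$$\sum_{\mathrm Nw=xy}\nu(w)\sum_{u\in E^\times}\psi\big(-x^{-1}\mathrm Nu+\mathrm{Tr}(\beta u)\big).$$
By (2.1) we may add the term $u=0$. Now
$$-x^{-1}\mathrm Nu+\mathrm{Tr}(\beta u)=-x^{-1}\mathrm N(u-x\beta^q)+x\,\mathrm N\beta,\qquad x\,\mathrm N\beta=x+y+\mathrm{Tr}\,w.$$
The lemma follows, since $\sum_{u\in E}\psi(-x^{-1}\mathrm Nu)=-q$. ∎

### 4.2

Put
$$B_\nu(x,y)=\sum_{a,b\in S}K_\nu(abxy)\,\psi(ax+by).$$
Summing Lemma 4.2 over the pairs $(ax,by)$ gives
$$B_\nu(x,y)=-q^{-1}\sum_{s\in F^\times}z_\nu(s)^{-1}\psi(-s)\,\overline K_\nu(xs)\,\overline K_\nu(ys).\tag{4.1}$$
The right side depends only on $z_\nu$ and $\Gamma_\nu$, while the left side involves the individual values of $K_\nu$.

Call a subset of $F^\times$ *thick* if it is non-empty and of the form $\{x:\delta(x)\ne\kappa\}$, where $\delta$ is a character of $F^\times$ and $\kappa\in k$. The set $F^\times$ is thick, and every thick set has at least $(q-1)/2$ elements. Consider the following condition.

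**(I)** *For every $t\in F^\times$ and every thick set $\Sigma$, the $L^2$ functions*
$$x\mapsto\psi(ax+bt/x),\qquad (a,b)\in S^2,$$
*are linearly independent over $k$ on $\Sigma$.*

**Proposition 4.3.** *If* (I) *holds, then $(\ell,q)$ is not bad.*

*Proof.* Suppose that $\Gamma_\nu=\Gamma_{\nu'}$. Put $\overline K=\overline K_\nu=\overline K_{\nu'}$ and $\delta=z_\nu/z_{\nu'}$. Applying Lemma 2.1(3) to $\nu$ and to $\nu'$ gives $\Gamma_\nu(\omega\delta)=\delta(-1)\Gamma_\nu(\omega)$ for all $\omega$. Hence $\overline K(t)=0$ unless $\delta(-t)=1$.

A non-zero term on the right of (4.1) therefore has $\delta(-xs)=\delta(-ys)=1$. This has two consequences:
$$B_\nu(x,y)=0\quad\text{if }\delta(x)\ne\delta(y),\tag{4.2}$$
$$B_{\nu'}(x,y)=\delta(-x)^{-1}B_\nu(x,y).\tag{4.3}$$
Fix $t\in F^\times$ and take $y=t/x$. Then $B_\nu(x,t/x)$ is the combination of the functions in (I) with coefficients $K_\nu(abt)$.

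Suppose that $\delta^2\ne1$. By (4.2), this combination vanishes on the thick set $\{x:\delta^2(x)\ne\delta(t)\}$. Then (I) gives $K_\nu(t)=0$. As $t$ is arbitrary, this is a contradiction.

Suppose that $\delta$ has order $2$, so that $\ell$ is odd. Apply (4.3) and (I) on each of the two thick sets $\{x:\delta(-x)=\pm1\}$. We get both $K_{\nu'}(t)=K_\nu(t)$ and $K_{\nu'}(t)=-K_\nu(t)$. Again $K_\nu=0$, a contradiction.

Thus $\delta=1$. Now (4.3) and (I) give $K_{\nu'}=K_\nu$, and Lemma 4.1 applies. ∎

## 5. Proof of Theorems 1.4 and 1.5

### 5.1

We begin with Theorem 1.5. Let $F_0$ be the subfield with $q_0$ elements, and let $T$ be the trace from $F$ to $F_0$. Write $\psi(x)=\psi_0(T(ex))$, with $\psi_0$ a non-trivial character of $F_0$ and $e\in F^\times$. Since $S\subseteq F_0$, we have
$$\psi(ax+bt/x)=\psi_0\big(a\,T(ex)+b\,T(et/x)\big).$$
Distinct characters of $F_0^2$ are linearly independent. To prove (I), it therefore suffices to show that every fibre $Z$ of the map
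$$F^\times\to F_0^2,\qquad x\mapsto\big(T(ex),T(et/x)\big)$$
meets every thick set $\Sigma=\{x:\delta(x)\ne\kappa\}$.

Let $\theta$ be a complex character of $F^\times$ and $\Psi$ a non-trivial complex character of $F$. The bounds for Gauss sums and twisted Kloosterman sums ([13], [4, 4.1.1]) give
$$\Big|\sum_{x\in F^\times}\theta(x)\Psi(\alpha x+\beta/x)\Big|\le2\sqrt q\qquad\text{for }(\alpha,\beta)\ne(0,0).$$
Expanding the indicator function of $Z$ in characters of $F_0^2$, we obtain
$$\Big|\sum_{x\in Z}\theta(x)-q_0^{-2}\sum_{x\in F^\times}\theta(x)\Big|\le R,\qquad R=2\sqrt q\,(1-q_0^{-2}).\tag{5.1}$$
For $\theta=1$ this gives $|Z|\ge(q-1)q_0^{-2}-R$.

Suppose that $Z$ does not meet $\Sigma$. Then either $Z$ is empty, or $\delta$ is non-trivial and constant on $Z$. In the second case, apply (5.1) to a character $\theta$ with the same kernel as $\delta$. In both cases $|Z|\le R$.

It follows that $q-1\le4\sqrt q\,(q_0^2-1)$, so $q<16q_0^4$, contrary to the hypothesis. Thus (I) holds, and Proposition 4.3 proves Theorem 1.5. ∎

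### 5.2

We now turn to large characteristic.

**Lemma 5.1.** *Let $s\ge1$, and suppose that $p$ is large enough in terms of $s$. Let $\alpha_1,\dots,\alpha_s\in F$ be distinct, and let $d_1,\dots,d_s\in k$ be not all zero. Then $h(x)=\sum_i d_i\psi(\alpha_ix)$ has at most $q/5$ zeros in $F$.*

*Proof.* For $i\ne j$, the elements $v$ with $\psi(\alpha_iv)=\psi(\alpha_jv)$ form a subgroup of index $p$ in $F$. If $p>s^2$, we can therefore choose $v\ne0$ such that the $p$-th roots of unity $\psi(\alpha_iv)$ are distinct. The same then holds for $rv$, for every $r\in\mathbf F_p^\times$.

By the Vandermonde determinant, $h$ cannot vanish at all of $x,x+rv,\dots,x+(s-1)rv$. So on each line $x+\mathbf F_pv$, the zeros of $h$ contain no arithmetic progression of length $s$. By Szemerédi's theorem [9], a subset of $\{0,\dots,p-1\}$ without such a progression has at most $p/5$ elements once $p$ is large in terms of $s$. Sum over the lines. ∎

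**Lemma 5.2.** *Suppose that $p$ is large enough in terms of $L$. Let $j\le L$, and let $0\le n_0<\dots<n_{j-1}\le2L^2$ be integers. Then the elements*
$$\sum_{i<j}\ell^{2n_i}a_i\in F,\qquad(a_0,\dots,a_{j-1})\in S^j,$$
*are distinct.*

*Proof.* Let $\zeta$ be a complex root of unity of order $L$. There is a ring homomorphism $\mathbf Z[\zeta]\to F$ mapping $\langle\zeta\rangle$ bijectively onto $S$. The difference of the sums attached to two distinct tuples is the image of an element
$$\xi=\sum_i\ell^{2n_i}(\zeta_i-\zeta_i'),$$
with $\zeta_i,\zeta_i'\in\langle\zeta\rangle$.

Let $i$ be the first index with $\zeta_i\ne\zeta_i'$. Then $\zeta_i-\zeta_i'$ divides $\ell$, so it is not divisible by $\ell^2$. Hence $\xi\ne0$. Since $\ell\le L$, the norm of $\xi$ is a non-zero integer bounded in terms of $L$. If $p$ exceeds this bound, the image of $\xi$ in $F$ is non-zero. ∎

**Proposition 5.3.** *There is a number $P(L)$ such that* (I) *holds whenever $p>P(L)$.*

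*Proof.* Suppose that
$$\sum_{a,b\in S}c_{a,b}\,\psi(ax+bt/x)=0\qquad(x\in\Sigma),\tag{5.2}$$
where $\Sigma=\{x:\delta(x)\ne\kappa\}$ is thick and the $c_{a,b}\in k$ are not all zero.

Let $e$ be the order of $\delta(\ell)$. For $0\le i\le L$, put $n_i=ei$ if $e\le2L$, and $n_i=i$ otherwise. Let
$$\Sigma'=\{x\in F^\times:\ \ell^{n_i}x\in\Sigma\text{ for }0\le i<L\}.$$
In the first case $\Sigma'=\Sigma$. In the second, $\delta$ has order greater than $2L$, so each of the $L$ conditions removes at most $(q-1)/(2L)$ elements. In both cases $|\Sigma'|\ge(q-1)/2$.

For $x\in\Sigma'$ and $i<L$, evaluate (5.2) at $\ell^{n_i}x$ and raise the result to the power $\ell^{n_i}$. This gives
$$\sum_{b\in S}\Big(\sum_{a\in S}c_{a,b}^{\ell^{n_i}}\,\psi(\ell^{2n_i}ax)\Big)\psi(bt/x)=0.\tag{5.3}$$
The factors $\psi(bt/x)$ are the same for all $i$, which makes elimination possible.

Introduce indeterminates $X_{i,a}$ for $0\le i\le L$ and $a\in S$, and put
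$$c_a^{(i)}=\big(c_{a,b}^{\ell^{n_i}}\big)_{b\in S}\in k^S,\qquad\rho_i=\sum_{a\in S}X_{i,a}\,c_a^{(i)}\in k[X]^S.$$
The $L+1$ vectors $\rho_i$ are non-zero and linearly dependent over $k(X)$. Let $j$ be the least index such that $\rho_0,\dots,\rho_j$ are dependent. Then $1\le j\le L$.

The indeterminates $X_{j,a}$ do not occur in $\rho_0,\dots,\rho_{j-1}$. Taking their coefficients in $\rho_0\wedge\dots\wedge\rho_j=0$ shows that every $c_a^{(j)}$ lies in the $k(X)$-span of $\rho_0,\dots,\rho_{j-1}$. Choose $a$ such that $w=c_a^{(j)}$ is non-zero. Cramer's rule gives
$$D\,w=\sum_{i<j}D_i\,\rho_i,\tag{5.4}$$
where the $D_i$ are polynomials and $D$ is a non-zero $j\times j$ minor of the matrix with rows $\rho_0,\dots,\rho_{j-1}$. In particular, $D$ is a non-zero linear combination of the monomials $X_{0,a_0}\cdots X_{j-1,a_{j-1}}$.

Substitute $X_{i,a}=\psi(\ell^{2n_i}ax)$, and write $D(x)$ for the resulting value of $D$. By Lemma 5.2, the function $D(x)$ is a non-trivial combination of at most $L^L$ distinct additive characters. Pairing (5.4) with the vector $(\psi(bt/x))_{b\in S}$ and using (5.3), we get
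$$D(x)\cdot\sum_{b\in S}w_b\,\psi(bt/x)=0\qquad(x\in\Sigma').$$
By Lemma 5.1, applied in the variables $x$ and $1/x$ respectively, each factor has at most $q/5$ zeros. Hence $(q-1)/2\le2q/5$, which is false for $q>5$. ∎

### 5.3

We can now prove Theorem 1.4. Let $(\ell,q)$ be bad. Propositions 4.3 and 5.3 give $p\le P(L)$. The subfield generated by $S$ has at most $p^L$ elements, so Theorem 1.5 gives $q<16P(L)^{4L}$. ∎

*Proof of Corollary 1.6.* For every $j$, Theorem 1.4 shows that all but finitely many primes $p$ with $(\ell,p)$ bad are congruent to $1$ mod $\ell^j$. Their upper density is therefore at most $1/\varphi(\ell^j)$. This proves (1).

For (2), let $f_0$ be the order of $p$ mod $\ell$. If $(\ell,p^f)$ is bad, then $f=f_0\ell^jr$ with $r$ prime to $\ell$. Put $q=p^f$ and $q_0=p^{f_0\ell^j}\ge3$. The integer $(q-1)/(q_0-1)$ is congruent to $r$ mod $\ell$, so $S$ lies in the subfield with $q_0$ elements. Theorem 1.5 gives $q_0^r<16q_0^4$, hence $r\le6$. ∎

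## 6. Proof of Theorem 1.7

If $q$ is even, the subfield generated by $S$ has at most $2^{L-1}$ elements, and Theorem 1.5 applies as soon as $q\ge16^L$. Since $4^{L+1}L^2\le16^L$, we may now assume that $q$ is odd and that
$$\sqrt q\ge 2^{L+1}L.\tag{6.1}$$

### 6.1

Let $\nu,\nu'$ be admissible, with $z_\nu=z_{\nu'}$ and $\Gamma_\nu=\Gamma_{\nu'}$. Let $\Lambda$ be the set of elements of $E$ of trace $1$. By Lemma 2.1(1) and Fourier inversion on $F^\times/S$,
$$\sum_{u\in\Lambda,\ \mathrm Nu\in tS}\big(\nu(u)-\nu'(u)\big)=0\qquad(t\in F^\times).\tag{6.2}$$
Put $\chi_1=\nu/\nu'$ and $\chi_2=\nu/\nu'^q$. We must show that one of them is trivial.

Let $\eta$ be the complex quadratic character of $F^\times$, extended by $\eta(0)=0$. The number of $u\in\Lambda$ of norm $t$ is $1-\eta(1-4t)$.

**Lemma 6.1.** *Let $u\in\Lambda$ satisfy $\eta(1-4a\mathrm Nu)=1$ for all $a\in S\setminus\{1\}$. Then $\chi_1(u)=1$ or $\chi_2(u)=1$.*

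*Proof.* This is clear if $u\in F$. Otherwise, the sum (6.2) for $t=\mathrm Nu$ runs over $u$ and $u^q$ only. The pairs $(\nu(u),\nu(u^q))$ and $(\nu'(u),\nu'(u^q))$ then have the same sum. They also have the same product, so they agree up to order. ∎

### 6.2

For a subset $A\subseteq S\setminus\{1\}$ and a complex character $\chi$ of $E^\times$, put
$$U(A,\chi)=\sum_{u\in\Lambda}\chi(u)\prod_{a\in A}\eta(1-4a\mathrm Nu).$$

**Lemma 6.2.** *We have $U(\varnothing,1)=q$. In all other cases, $|U(A,\chi)|\le(2|A|+1)\sqrt q$.*

*Proof.* Write $u=\frac12+su_1$ with $s\in F$. Then $\mathrm Nu=P(s)$, where $P(Y)=\frac14-u_1^2Y^2$ is irreducible over $F$, with root $y_0=-1/(2u_1)$. For $a\in A$, put
$$Q_a=1-4aP=1-a+4au_1^2Y^2.$$
These quadratic polynomials are separable, pairwise coprime, and prime to $P$.

Let $f=P\prod_{a\in A}Q_a$, and let $\mathrm N_a$ be the norm from $F[Y]/(Q_a)$ to $F$. Define a character of $(F[Y]/(f))^\times$ by
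$$\theta(h)=\chi(h(y_0))\prod_{a\in A}\eta(\mathrm N_ah),$$
and extend it by zero. By the Chinese remainder theorem, $\theta$ is non-trivial unless $A=\varnothing$ and $\chi=1$.

Up to a root of unity, $U(A,\chi)$ equals $\sum_{s\in F}\theta(Y-s)$. Weil's theorem bounds this sum by $(\deg f-1)\sqrt q$ for every non-trivial character $\theta$ modulo $f$ (see [12, §2]). Here $\deg f=2|A|+2$. ∎

### 6.3

Suppose that $\chi_1$ and $\chi_2$ are both non-trivial. Replace them by complex characters with the same kernels, and consider
$$V=\sum_{u\in\Lambda}\big(1-\chi_1(u)\big)\big(1-\chi_2(u)\big)\prod_{a\in S\setminus\{1\}}\big(1+\eta(1-4a\mathrm Nu)\big).$$
By Lemma 6.1, a term vanishes unless $4a\mathrm Nu=1$ for some $a\ne1$. There are at most $2(L-1)$ such $u$, and each contributes at most $4\cdot2^{L-2}$ in absolute value. Using (6.1), we get
$$|V|\le2^{L+1}(L-1)<\sqrt q.$$

On the other hand, expanding the products gives
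$$V=\sum_A\big(U(A,1)-U(A,\chi_1)-U(A,\chi_2)+U(A,\chi_1\chi_2)\big).$$
The term $U(\varnothing,1)$ equals $q$. If $\chi_1\chi_2=1$, the term $U(\varnothing,\chi_1\chi_2)$ is positive too. All other terms are bounded by Lemma 6.2. Since $\sum_A(2|A|+1)=2^{L-1}L$, we obtain from (6.1)
$$\mathrm{Re}\,V\ge q-(2^{L+1}L-1)\sqrt q\ge\sqrt q.$$
This contradiction shows that $\nu'\in\{\nu,\nu^q\}$, and proves Theorem 1.7. ∎
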